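\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\tP}{\widetilde{P}}

\title{MacWilliams Duality and the Riemann Hypothesis\\ for Extremal Weight Enumerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Duursma attached a zeta polynomial to every Hamming weight enumerator, and he asked in 2001 whether its zeros lie on
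the circle $|T|=q^{-1/2}$ for all extremal self-dual enumerators of Types~I--IV.
The question is answered in the affirmative for all four types and all lengths, and the zeros are shown to be simple.
More generally, if the minimum distance exceeds the divisor of the weights, then the number of zeros off the circle is
at most a constant times the gap between the minimum distance and the Mallows--Sloane bound.
The result on extremal enumerators is also proved for those that change sign under the MacWilliams transformation.

\section{Introduction}\label{SS-Intro}

The weight distribution of a code over an alphabet of size~$q$ can be encoded in a polynomial~$P(T)$ that behaves much
like the numerator of the zeta function of a curve over~$\F_q$.
This zeta polynomial was introduced by Duursma~\cite{Du99,Du01a}.
It is constant for MDS codes, and the MacWilliams identity turns into a functional equation relating~$T$ and $1/(qT)$.
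For a self-dual code the zeros of~$P$ are therefore symmetric with respect to the circle $|T|=q^{-1/2}$.
One says that the Riemann hypothesis holds if all of them lie on that circle.

The MacWilliams identity alone does not force this to happen.
Duursma observed, however, that it does happen in examples with the best possible minimum distance.
Recall that there are four classical types of self-dual codes with divisible weights: binary, doubly even binary,
ternary, and Hermitian quaternary.
Their weight enumerators lie in polynomial rings described by Gleason's theorem~\cite{Gle70,RS98}.
In each admissible degree such a ring contains exactly one enumerator with maximal minimum distance, the extremal
enumerator of Mallows and Sloane~\cite{MS73}.
In~\cite{Du01b} Duursma posed the problem of proving or disproving the Riemann hypothesis for all extremal weight enumerators.
It is discussed at length in the book on unsolved problems by Joyner and Kim~\cite[Ch.~4]{JK11}.

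The closest earlier work is Duursma's paper~\cite{Du03}.
He uses invariant differential operators to obtain a closed formula for the zeta polynomials of all extremal enumerators.
For Type~IV and lengths divisible by~$6$ the formula leads to ultraspherical polynomials, and this settles that case.
Okuda~\cite{Ok08} deduced from it the case of Type~IV and length $n\equiv4\pmod 6$.
Nishimura~\cite{Ni08} gave criteria for zeta polynomials of small degree, and Harada and Tagami~\cite{HT07} studied the
question for other invariant rings.
Chinen~\cite{Ch05} carried it over to the formal weight enumerators of Ozeki~\cite{Oz97}, which change sign under the
MacWilliams transformation.
He also showed that for certain non-classical values of~$q$ extremality does not imply the Riemann hypothesis~\cite{Ch19}.
We know of no earlier proof covering infinitely many lengths for any of the Types~I,~II, or~III.

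In this paper we will solve Duursma's problem completely: every extremal enumerator of Type~I,~II,~III, or~IV satisfies
the Riemann hypothesis, and the zeros of its zeta polynomial are simple (Theorem~\ref{T-RH}).
This will be the boundary case of a result that does not need extremality (Theorem~\ref{T-Defect}).
Suppose the weights are divisible by~$c$, and the minimum distance exceeds~$c$ and falls short of the Mallows--Sloane bound
by~$c\delta$.
Then at most $4\delta$, $12\delta$, $8\delta$, or $4\delta$ zeros lie off the circle, depending on the type.
While only finitely many extremal enumerators belong to codes~\cite{Zh99}, this bound applies to codes of arbitrary length.
For instance, for every binary self-dual code with minimum distance at least~$4$, at least half of the zeros are on the circle.

A related work is the treatment of MacWilliams identities via Fourier-reflexive partitions by
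Gluesing-Luerssen~\cite{GL15}.
She shows that the dual of a product partition, or of a symmetrized one, is obtained by dualizing a single factor.
Thus duality in length~$n$ is governed by one Krawtchouk matrix in length one, acting on linear forms.
For the Hamming weight the resulting identity is classical.
Our strategy is to make every choice in length one, where it does not depend on~$n$.
We make two such choices.
The first is a pair of linear forms interchanged by the Fourier transform, in terms of which the zeta polynomial can be read off.
The second is a coordinate in which the zeros of these two forms differ by a rotation that preserves all enumerators
of the given type up to a scalar.

The second choice is the new step.
It turns the restriction of the zeta polynomial to the critical circle into a rational function on the real line, whose
Mellin transforms on the two half-lines have explicit sine factors.
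By a classical rule of Laguerre, real zeros of a Mellin transform force sign changes of the function.
For an extremal enumerator the zeros obtained in this way exhaust the degree.

Section~\ref{SS-Zeta} introduces the zeta polynomial, and Section~\ref{SS-Div} gives a short proof of Duursma's formula in
the generality we need.
The zero count is carried out in Section~\ref{SS-Count} and applied in Section~\ref{SS-RH}.
In Section~\ref{SS-Formal} we prove the Riemann hypothesis for the extremal formal weight enumerators of all four types.
Apart from Gleason's theorem, the proofs use only elementary algebra and analysis.

\section{The Hamming Partition and the Zeta Polynomial}\label{SS-Zeta}

In this section we choose coordinates adapted to the Fourier transform and express the zeta polynomial in them.
The material is known, see~\cite{Du01a,Du03}, and is included to fix the normalization.

Let~$G$ be an abelian group of order $q\geq2$.
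The partition $\cP=\{0\}\mid G\backslash\{0\}$ is reflexive.
Its dual separates the principal character from all other characters, and its Krawtchouk matrix is
\[
   K=\begin{pmatrix}1&q-1\\1&-1\end{pmatrix}.
\]
The product partition of~$G^n$ induced by~$\cP$ records supports, and the symmetrized partition records Hamming weights.
By~\cite[Sec.~4]{GL15} both constructions are compatible with dualization.
In particular, the Hamming weight enumerator $W_{\cC}(x,y)$ of an additive code $\cC\leq G^n$ satisfies
$W_{\cC^\perp}=|\cC|^{-1}\,W_{\cC}\circ K$.
If~$\cC$ and~$\cC^\perp$ have the same enumerator, it is thus invariant under
\[
   \sigma:\ (x,y)\longmapsto q^{-1/2}\big(x+(q-1)y,\ x-y\big).
\]

Put
\begin{equation}\label{e-UV}
   U=x-y,\qquad V=\sqrt{q}\,y .
\end{equation}
The function on~$G$ with the values~$x$ and~$y$ on the two blocks of~$\cP$ equals
$U\,{\bf 1}_{\{0\}}+V\,q^{-1/2}{\bf 1}_G$.
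The normalized Fourier transform interchanges the roles of ${\bf 1}_{\{0\}}$ and $q^{-1/2}{\bf 1}_G$, and accordingly~$\sigma$
interchanges~$U$ and~$V$.
By a \emph{form} we mean a homogeneous polynomial in~$x,y$.
To a form of degree~$N$ we associate a polynomial in one variable via
\begin{equation}\label{e-flat}
   F=\sum_{j=0}^N\binom{N}{j}f_j\,U^{N-j}V^j\quad\longmapsto\quad F^\flat(z)=\sum_{j=0}^N f_jz^j .
\end{equation}
For $F=W_{\cC}$ this amounts to symmetrizing the support distribution: $q^{j/2}f_j$ is the average, over all sets of~$j$
coordinates, of the number of codewords supported within that set.

\begin{defi}\label{D-Zeta}
An \emph{enumerator} of length~$n$ and minimum distance $d\geq2$ is a real form
$W=x^n+\sum_{j=d}^nA_jx^{n-j}y^j$ with $A_d\neq0$.
Its \emph{zeta polynomial} is the unique polynomial~$P$ of degree at most $n-d$ for which the coefficient of~$T^{n-d}$ in
the power series
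\[
   \frac{P(T)}{(1-T)(1-qT)}\,\big(y(1-T)+xT\big)^n
\]
equals $(W-x^n)/(q-1)$.
We call $|T|=q^{-1/2}$ the \emph{critical circle}, and we say that~$W$ satisfies the \emph{Riemann hypothesis} if all zeros
of~$P$ lie on it.
\end{defi}

The substitution $z=\sqrt q\,T$ takes the critical circle to the unit circle.
We therefore set
\[
   \tP(z)=(q-1)\,(z/\sqrt q)^d\,P(z/\sqrt q),\qquad D_0(z)=(1-z/\sqrt q)(1-\sqrt q\,z).
\]

\begin{prop}\label{P-Zeta}
Every enumerator satisfies
\begin{equation}\label{e-cong}
    D_0(z)\,W^\flat(z)\equiv 1-\sqrt q\,z+\tP(z)\pmod{z^{n+1}}.
\end{equation}
If $W\circ\sigma=\veps W$ with $\veps=\pm1$, then $z^{n+2}\tP(1/z)=\veps\tP(z)$, and $\deg P=n+2-2d$.
\end{prop}

\begin{proof}
Let $W^\flat=\sum_j w_jz^j$.
We have $y(1-T)+xT=y+UT$ and
$W-x^n=\sum_j\binom nj(q^{j/2}w_j-1)U^{n-j}y^j$.
Hence Definition~\ref{D-Zeta} says that for $0\leq j\leq n$ the number $q^{j/2}w_j-1$ is the coefficient of~$T^j$ in
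$(q-1)T^dP(T)/\big((1-T)(1-qT)\big)$.
This determines~$P$, shows that $P(0)\neq0$, and gives
$W^\flat\equiv(1-z/\sqrt q)^{-1}+\tP/D_0\pmod{z^{n+1}}$, which is~\eqref{e-cong}.

All exponents in~$\tP$ lie between~$2$ and~$n$.
Thus~$\tP$ arises from $D_0W^\flat$ by deleting the terms of degree $0$, $1$, $n+1$, and $n+2$.
If $W\circ\sigma=\veps W$, then $w_{n-j}=\veps w_j$.
Together with $z^2D_0(1/z)=D_0(z)$ this yields the stated symmetry of~$\tP$.
The lowest exponent in~$\tP$ is~$d$, and so the highest one is $n+2-d$.
\end{proof}

\begin{rem}\label{R-Diff}
For~$F$ as in~\eqref{e-flat}, the coefficient sequences of $(\partial_UF)^\flat$ and $(\partial_VF)^\flat$ are
$N(f_0,\ldots,f_{N-1})$ and $N(f_1,\ldots,f_N)$.
Now let $2\leq r\leq n$, let~$\rho$ be a polynomial of degree at most $r-2$, and write $D_0\rho=\sum_{l=0}^r\kappa_lz^l$.
Consider the operator
\begin{equation}\label{e-D}
   \cD=\frac{(n-r)!}{n!}\sum_{l=0}^r\kappa_l\,\partial_U^{\,l}\,\partial_V^{\,r-l}.
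\end{equation}
For $0\leq j\leq n-r$, the coefficient of~$z^j$ in $(\cD W)^\flat$ is $\sum_l\kappa_lw_{j+r-l}$, and this is the coefficient
of~$z^{j+r}$ in $\rho D_0W^\flat$.
Since $(1-\sqrt q\,z)\rho$ has degree less than~$r$, we conclude from~\eqref{e-cong} that $(\cD W)^\flat$ consists of the terms of
the Laurent polynomial $z^{-r}\rho\tP$ with exponents $0,\ldots,n-r$.
\end{rem}

\section{Divisible Enumerators}\label{SS-Div}

We now turn to the four classical types and show that a suitable derivative of the enumerator has a large explicit factor.
The idea and the choice of the operators are due to Duursma~\cite{Du03}; see also Chinen~\cite{Ch05} for the sign~$-1$.

\begin{defi}\label{D-Type}
Let $(q,c)$ be $(2,2)$, $(2,4)$, $(3,3)$, or $(4,2)$, and let $\tau(x,y)=(x,e^{2\pi i/c}y)$.
An enumerator~$W$ is of \emph{Type~I,~II,~III}, or~\emph{IV}, respectively, with \emph{sign} $\veps=\pm1$, if
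$W\circ\tau=W$ and $W\circ\sigma=\veps W$.
It is called \emph{self-dual} if $\veps=1$ and \emph{formal} if $\veps=-1$.
\end{defi}

The first condition means that all weights are divisible by~$c$.
With each type we associate the following data, where $r=\deg\Phi$, $\deg\Psi=cr/h$, and $\deg\Theta=cr/2$.
\[
\begin{array}{c|ccc|l|l|l}
 \text{Type}&r&h&\gamma&\Phi&\Psi&\Theta\\ \hline
 \text{I}  &4&4&16 &xy(x^2-y^2)&x^2+y^2&x^4-6x^2y^2+y^4\\
 \text{II} &6&3&108&xy(x^4-y^4)&x^8+14x^4y^4+y^8&(x^4+y^4)(x^8-34x^4y^4+y^8)\\
 \text{III}&4&3&64 &y(x^3-y^3)&x^4+8xy^3&x^6-20x^3y^3-8y^6\\
 \text{IV} &3&3&27 &y(x^2-y^2)&x^2+3y^2&x^3-9xy^2
\end{array}
\]
Substitution shows that~$\sigma$ fixes~$\Phi$ and~$\Psi$ and negates~$\Theta$, whereas~$\tau$ fixes~$\Psi$ and~$\Theta$ and
multiplies~$\Phi$ by~$e^{2\pi i/c}$.
Moreover,
\begin{equation}\label{e-syz}
   \Theta^2=\Psi^h-\gamma\,\Phi^c .
\end{equation}
Gleason's theorem states that the real polynomials fixed by~$\sigma$ and~$\tau$ form the ring $\R[\Psi,\Phi^c]$;
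see~\cite{Gle70} and, for all four types,~\cite{RS98}.

\begin{rem}\label{R-Anti}
The real forms~$F$ with $F\circ\tau=F$ and $F\circ\sigma=-F$ are those in $\Theta\,\R[\Psi,\Phi^c]$.
Indeed, by Gleason's theorem~$F^2$ is a power of~$\Psi$ times a homogeneous polynomial in~$\Psi^h$ and~$\Phi^c$.
At the point $U=V=1$, which is fixed by~$\sigma$, both~$F$ and~$\Theta$ vanish, while~$\Phi$ and~$\Psi$ are positive.
By~\eqref{e-syz} that homogeneous polynomial has the factor $\Psi^h-\gamma\Phi^c$.
Hence~$\Theta$ divides~$F$, and the quotient is invariant.
\end{rem}

Put $\Theta_\veps=1$ for $\veps=1$ and $\Theta_\veps=\Theta$ for $\veps=-1$.
The length of an enumerator of a given type and sign can thus be written uniquely as
\begin{equation}\label{e-n}
    n=\deg\Theta_\veps+cr\mu+v\deg\Psi,\quad\text{where }\mu\geq0\text{ and }0\leq v<h,
\end{equation}
and the real forms of degree~$n$ with the invariance properties of Definition~\ref{D-Type} are
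\begin{equation}\label{e-basis}
    \Theta_\veps\sum_{j=0}^{\mu}a_j\,\Psi^{v+h(\mu-j)}\,\Phi^{cj},\qquad a_j\in\R.
\end{equation}
The form multiplying~$a_j$ vanishes to order exactly~$cj$ at $y=0$.
Therefore exactly one enumerator of this length, type, and sign has $d\geq c(\mu+1)$.
It is called \emph{extremal}.
For an arbitrary enumerator of the given type and sign we define the \emph{defect}~$\delta$ by
\[
    d=c(\mu+1-\delta).
\]

If $n=2$, then $d=2$, $\delta=0$, and~$P$ is a nonzero constant.
From now on we assume $n>2$, which by~\eqref{e-n} implies $n\geq r$.
Let~$\cD$ be the operator~\eqref{e-D} for the following polynomial~$\rho$.
The second row is obtained from $\partial_x=\partial_U$ and $\partial_y=\sqrt q\,\partial_V-\partial_U$, and it gives~$\cD$ up to
a nonzero real factor.
\[
\begin{array}{c|c|c|c|c}
  &\text{I}&\text{II}&\text{III}&\text{IV}\\ \hline
 \rho& z& z(1-\sqrt2\,z+z^2)&1+z^2&1+z\\
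 \cD&\partial_x\partial_y(\partial_y^2-\partial_x^2)&\partial_x\partial_y(\partial_y^4-\partial_x^4)
     &\partial_y(\partial_y^3-8\partial_x^3)&\partial_y(\partial_y^2-9\partial_x^2)
\end{array}
\]
In each case $z^{r-2}\rho(1/z)=\rho(z)$, and~$\rho$ vanishes to order $r-c-1$ at $z=0$.
We set
\[
   N=n-r,\qquad m=d-c-1,\qquad Q(z)=z^{-r}\rho(z)\tP(z).
\]
Proposition~\ref{P-Zeta} shows that $z^NQ(1/z)=\veps Q(z)$.
The lowest exponent in~$Q$ is~$m$, and so the highest one is $N-m$.

\begin{prop}\label{P-Factor}
Let~$W$ be of Type I--IV with either sign, and put $F=\cD W$.
Then $\delta\geq0$, and the following hold.
\begin{enumerate}
\item[(a)] If $d>c$, then $F^\flat=Q$ and
   \[
       F=\Theta_\veps\,\Psi^v\,\Phi^m\,H(\Psi^h,\Phi^c)
   \]
   for a nonzero real homogeneous polynomial~$H$ of degree~$\delta$.
\item[(b)] If $d=c$ and $\delta=0$, then~$Q$ is a nonzero multiple of $z^{-1}+\veps z^{N+1}$.
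\end{enumerate}
\end{prop}

\begin{proof}
The operator~$\cD$ is symmetric in~$\partial_U$ and~$\partial_V$, and hence $F\circ\sigma=\veps F$.
Each of its terms has order~$1$ or $c+1$ in~$\partial_y$.
Thus $\cD x^n=0$, and all exponents of~$y$ in~$F$ are congruent to~$-1$ modulo~$c$ and at least $d-c-1$.
It follows that~$\Phi F$ is of the form~\eqref{e-basis} and is divisible by both~$y$ and~$y^{d-c}$.
In other words, $a_0=0$, and $a_j=0$ for all $j<\mu-\delta$.

Let $d>c$.
Then $m\geq0$, so all exponents in~$Q$ lie between~$0$ and~$N$, and Remark~\ref{R-Diff} gives $F^\flat=Q\neq0$.
Hence some~$a_j$ is nonzero, which forces $\delta\geq0$.
Dividing~\eqref{e-basis} by~$\Phi$ and using $c(\mu-\delta)-1=m$, we arrive at~(a).

Let $d=c$.
Then $\delta=\mu\geq0$ and $m=-1$.
If $\mu=0$, then $F=0$, and by Remark~\ref{R-Diff} only the exponents~$-1$ and $N+1$ occur in~$Q$.
The symmetry of~$Q$ now gives~(b).
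\end{proof}

The inequality $\delta\geq0$ is the Mallows--Sloane bound.
Thus~$W$ is extremal if and only if $\delta=0$.

\begin{exa}\label{E-Golay}
For the extended ternary Golay code we have $n=12$, $d=6$, $N=8$, and $m=2$.
The form~$F$ is a multiple of~$\Phi^2$, hence of $U^2V^2(U^2+\sqrt3\,UV+V^2)^2$.
We divide the coefficients $1,2\sqrt3,5,2\sqrt3,1$ by $28,56,70,56,28$ and find that~$Q$ is a multiple of
$z^2(1+z^2)(1+\sqrt3\,z+z^2)$.
Thus~$P$ is a multiple of $1+3T+3T^2$, whose zeros have absolute value~$3^{-1/2}$.
\end{exa}

\section{Counting Zeros on the Unit Circle}\label{SS-Count}

In this section we show that a rotational symmetry of a form~$F$ forces many zeros of~$F^\flat$ onto the unit circle.
The tool is Laguerre's extension of Descartes' rule of signs to integrals; see~\cite[Part~V, Ch.~1]{PS76}.
Its short proof is recalled in Appendix~\ref{S-App}.

\begin{prop}\label{P-Laguerre}
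Let $\varphi:(0,\infty)\rightarrow\R$ be continuous with finitely many zeros.
Suppose that $M(s)=\int_0^\infty\varphi(p)p^{s}\,dp$ converges absolutely for all~$s$ in an open interval~$I$.
Then the number of zeros of~$M$ in~$I$, counted with multiplicity, is at most the number of sign changes of~$\varphi$.
\end{prop}

Fix an integer $k\geq3$ and put $\omega=e^{\pi i/k}$.
Let $\alpha,\beta\in\C$ satisfy $|\alpha|=|\beta|\neq0$.
For a complex form~$F$ we denote by $F_*(\xi)$ the polynomial obtained by substituting
\begin{equation}\label{e-subst}
    U=\alpha(\xi-\omega),\qquad V=\beta(\xi-\ob).
\end{equation}

\begin{theo}\label{T-Count}
Let~$F$ be a form of degree $N=a+kL+b$, where $a,b,L$ are nonnegative integers.
Suppose that~$F_*$ is a nonzero complex multiple of $\xi^ag(\xi^k)$ for a nonzero real polynomial $g(t)=\sum_{j=0}^Lg_jt^j$.
(We allow $g_0=0$ and $g_L=0$.)
Put $\lambda_j=a+kj$ and
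\[
    R(\lambda)=\sum_{j=0}^L(-1)^jg_j\prod_{l\neq j}(\lambda_l-\lambda),
\]
where~$l$ runs through $0,\ldots,L$.
\begin{enumerate}
\item[(a)] If~$R$ has at least~$\nu$ distinct zeros in the interval $(-1,N+1)$, then~$F^\flat$ has at least $N-2L+2\nu$
           distinct zeros on the unit circle.
\item[(b)] If~$g$ has at least~$\nu$ positive zeros, counted with multiplicity, then~$R$ has at least~$\nu$ distinct zeros
           in $(\lambda_0,\lambda_L)$.
\end{enumerate}
\end{theo}

\begin{proof}
We have $R(\lambda_j)=k^L\,j!\,(L-j)!\,g_j$.
Part~(b) thus follows from Descartes' rule of signs, applied to~$g$, and the intermediate value theorem.

For~(a) we may scale~$F$ so that $F_*(\xi)=\sum_jg_j\xi^{\lambda_j}$.
For $p\in\R$ define
\[
    J(p)=\int_{\ob}^{\omega}\frac{F_*(\xi)}{(\xi-p)^{N+2}}\,d\xi .
\]
Since $\deg F_*\leq N$, the integrand has residue zero at~$p$, and the integral may be taken along any path avoiding~$p$.
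Complex conjugation interchanges the endpoints, and therefore $J(p)/i$ is real.
\medskip

\noindent
1) We first relate~$J$ to~$F^\flat$.
Put $\Delta=\omega-\ob$ and
\[
   z(p)=-\frac{\beta(p-\ob)}{\alpha(p-\omega)},\qquad
   s=\frac{(\xi-\ob)(\omega-p)}{\Delta\,(\xi-p)}.
\]
The map $p\mapsto z(p)$ is a bijection from $\R\cup\{\infty\}$ onto the unit circle.
The variable~$s$ takes the values~$0$ and~$1$ at $\xi=\ob$ and $\xi=\omega$, and~\eqref{e-subst} gives
\[
   \frac{U}{\xi-p}=\frac{\alpha\Delta}{p-\ob}\,(1-s),\qquad
   \frac{V}{\xi-p}=\frac{\alpha\Delta}{p-\ob}\,s\,z(p),\qquad
   \frac{d\xi}{(\xi-p)^2}=\frac{\Delta\,ds}{(p-\omega)(p-\ob)}.
\]
Using $\binom Nj\int_0^1(1-s)^{N-j}s^j\,ds=1/(N+1)$, we obtain
\begin{equation}\label{e-JF}
   J(p)=\frac{\alpha^N\Delta^{N+1}}{(N+1)(p-\omega)(p-\ob)^{N+1}}\;F^\flat\big(z(p)\big).
\end{equation}
Hence~$J$ is continuous on~$\R$, has finitely many zeros, and is $O(|p|^{-N-2})$ at infinity.
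Distinct real zeros of~$J$ yield distinct zeros of~$F^\flat$ on the unit circle.
Multiplying~\eqref{e-JF} by~$p^{N+2}$ and letting $p\rightarrow\infty$, we also see that
\begin{equation}\label{e-inf}
   F^\flat\big(z(\infty)\big)=0\ \Longleftrightarrow\ \int_{\ob}^{\omega}F_*(\xi)\,d\xi=0 .
\end{equation}

\noindent
2) Next we compute the Mellin transforms of~$J$ on the two half-lines.
For $l\in\{1,k-1\}$ define
\[
   S_l(\lambda)=\frac{\sin\big(l\pi(a-\lambda)/k\big)}{\prod_{j=0}^L(\lambda_j-\lambda)} .
\]
The numerator vanishes at every~$\lambda_j$, so~$S_l$ is an entire function.
We use
\[
  \int_{-\theta_0}^{\theta_0}e^{iu\theta}\,d\theta=\frac{2\sin(u\theta_0)}{u}\quad\text{and}\quad
  \sin\frac{l\pi(\lambda_j-\lambda)}{k}=(-1)^{lj}\sin\frac{l\pi(a-\lambda)}{k}.
\]
Together with $(-1)^{\lambda_j+(k-1)j}=(-1)^{a+j}$, this yields for all~$\lambda$
\begin{align}
  \int_{-\pi/k}^{\pi/k}F_*(e^{i\theta})\,e^{-i\lambda\theta}\,d\theta&=2\,S_1(\lambda)R(\lambda),\label{e-arc1}\\
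  \int_{-(k-1)\pi/k}^{(k-1)\pi/k}F_*(-e^{i\theta})\,e^{-i\lambda\theta}\,d\theta&=2(-1)^a\,S_{k-1}(\lambda)R(\lambda).\label{e-arc2}
\end{align}
Let $p>0$.
We evaluate $J(-p)$ along the arc of the unit circle through~$1$, and $J(p)$ along the arc through~$-1$.
This gives
\[
  J(-p)=i\int_{-\pi/k}^{\pi/k}\frac{F_*(e^{i\theta})\,e^{i\theta}}{(e^{i\theta}+p)^{N+2}}\,d\theta,\qquad
  J(p)=(-1)^Ni\int_{-(k-1)\pi/k}^{(k-1)\pi/k}\frac{F_*(-e^{i\theta})\,e^{i\theta}}{(e^{i\theta}+p)^{N+2}}\,d\theta .
\]
For $-1<\lambda<N+1$ and $|\theta|<\pi$, Euler's beta integral reads as
\[
  \int_0^\infty\frac{p^{N-\lambda}\,dp}{(e^{i\theta}+p)^{N+2}}=B(\lambda)\,e^{-i(\lambda+1)\theta},\quad\text{where }
  B(\lambda)=\frac{\Gamma(N+1-\lambda)\,\Gamma(\lambda+1)}{\Gamma(N+2)}>0 .
\]
On both ranges of~$\theta$ the quotient $|e^{i\theta}+p|/(1+p)$ is bounded away from zero, so Fubini's theorem applies.
With~\eqref{e-arc1} and~\eqref{e-arc2} we obtain the absolutely convergent integrals
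\begin{align}
  \int_0^\infty J(-p)\,p^{N-\lambda}\,dp&=2i\,B(\lambda)\,S_1(\lambda)\,R(\lambda),\label{e-M1}\\
  \int_0^\infty J(p)\,p^{N-\lambda}\,dp&=2i\,(-1)^{N+a}B(\lambda)\,S_{k-1}(\lambda)\,R(\lambda)\label{e-M2}
\end{align}
for $-1<\lambda<N+1$.
\medskip

\noindent
3) It remains to count.
Let~$Z_1$ be the number of zeros of~$S_1$ in the closed interval $[-1,N+1]$, and let~$Z_2$ be the number of zeros
of~$S_{k-1}$ in the open interval $(-1,N+1)$.

By~\eqref{e-M2} and Proposition~\ref{P-Laguerre}, the function~$J$ has at least $Z_2+\nu$ distinct positive zeros.
Common zeros of~$S_{k-1}$ and~$R$ cause no loss, because the proposition counts multiplicities.
In the same way~\eqref{e-M1} provides~$\nu$ negative zeros of~$J$, and one more for each zero of~$S_1$ in $(-1,N+1)$.
As for the endpoints, the cases $\lambda=N+1$ and $\lambda=-1$ of~\eqref{e-arc1} state that
\[
   J(0)=2i\,S_1(N+1)R(N+1),\qquad \int_{\ob}^{\omega}F_*(\xi)\,d\xi=2i\,S_1(-1)R(-1).
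\]
By~\eqref{e-JF} and~\eqref{e-inf}, a zero of~$S_1$ at $N+1$ or at~$-1$ therefore gives the zero~$z(0)$ or~$z(\infty)$ of~$F^\flat$,
respectively.
Altogether~$F^\flat$ has at least $Z_1+Z_2+2\nu$ distinct zeros on the unit circle.

The zeros of~$S_1$ are the points $\lambda_0-kj$ and $\lambda_L+kj$ with $j\geq1$.
Since $\lambda_0=a$ and $\lambda_L=N-b$, we have
\[
    Z_1=\Big\lfloor\frac{a+1}{k}\Big\rfloor+\Big\lfloor\frac{b+1}{k}\Big\rfloor .
\]
The zeros of~$S_{k-1}$ are the points $a+jk/(k-1)$, with~$j$ an integer, other than $\lambda_0,\ldots,\lambda_L$.
Exactly $(k-2)L$ of them lie between~$\lambda_0$ and~$\lambda_L$.
The number of those in $(-1,\lambda_0)$ is
\[
    \Big\lceil\frac{(a+1)(k-1)}{k}\Big\rceil-1=a-\Big\lfloor\frac{a+1}{k}\Big\rfloor,
\]
and the same holds for $(\lambda_L,N+1)$ with~$b$ in place of~$a$.
Hence $Z_1+Z_2=a+b+(k-2)L=N-2L$, which proves~(a).
\end{proof}

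\section{The Riemann Hypothesis for Self-Dual Enumerators}\label{SS-RH}

We now apply Theorem~\ref{T-Count} to the form $F=\cD W$.
The choice of the substitution~\eqref{e-subst} is guided by geometry.
On the Riemann sphere, suitably parametrized, the zeros of~$\Phi$ are the vertices of a square, an octahedron, a tetrahedron,
or a triangle.
The points $U=0$ and $V=0$ are adjacent vertices.
We choose~$\xi$ so that a rotation of the figure taking one of them to the other becomes $\xi\mapsto\omega^2\xi$.
For the proof only the following formulas are needed.

\begin{prop}\label{P-Coord}
Let $k,\alpha,\beta$ be as in the table, and write $t=\xi^k$.
Then $\Phi_*$ and $\Psi_*$ are as listed, and so is~$\Theta_*$ up to a nonzero constant.
\[
\begin{array}{c|ccc|l|l|l}
 \text{\rm Type}&k&\alpha&\beta&\Phi_*&\Psi_*&\Theta_*\\ \hline
 \text{\rm I}  &4&1+i&-i\sqrt2&-2i(t+1)&4\ob\,\xi&t-1\\
 \text{\rm II} &4&1+i&-i\sqrt2&-8\omega\,\xi(t+1)&16(t^2-14t+1)&(t-1)(t^2+34t+1)\\
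 \text{\rm III}&3&1&-e^{\pi i/6}&\omega(t+1)&-\omega\,\xi(t-8)&t^2+20t-8\\
 \text{\rm IV} &3&1&-\omega&-(t+1)/2&-3\omega\,\xi&t-1
\end{array}
\]
In particular, $\Phi_*^c$ and $\Psi_*^h$ are real polynomials in~$t$ of degree at most~$\ell$, where
$\ell=2,6,4,2$ for the Types I, II, III, IV.
\end{prop}

\begin{proof}
For Types~I and~II the substitution gives
\[
   x=\xi+\ob,\quad y=-i(\xi-\ob),\quad x-y=(1+i)(\xi-\omega),\quad x+y=(1-i)(\xi+\omega).
\]
This yields~$\Phi_*$ and~$\Psi_*$ for Type~I.
Those for Type~II follow from $\Phi_{\rm II}=\Phi_{\rm I}\Psi_{\rm I}$ and $\Psi_{\rm II}=\Psi_{\rm I}^4-4\Phi_{\rm I}^2$.

For $k=3$ we have $(\xi-\omega)(\xi-\ob)=\xi^2-\xi+1$.
In the case of Type~III put $\eta=e^{\pi i/6}$. Then
\[
   \sqrt3\,\Phi=UV(U+\eta V)(U+\bar\eta V),\qquad \sqrt3\,\Psi=(\sqrt3\,U+V)(U+\sqrt3\,V)(U^2+V^2),
\]
and the factors become
\begin{gather*}
   U+\eta V=\ob(\xi+1),\qquad U+\bar\eta V=-i\sqrt3,\qquad U^2+V^2=\sqrt3\,\eta\,\xi(\xi-2),\\
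   \sqrt3\,U+V=\bar\eta\,(\xi-2\omega^2),\qquad U+\sqrt3\,V=-\omega\,(\xi-2\ob^{\,2}).
\end{gather*}
For Type~IV we have $2\Phi=UV(U+V)$ with $U+V=\ob(\xi+1)$, and $\Psi=U^2+UV+V^2=-3\omega\xi$.
In all four cases the last column now follows from~\eqref{e-syz}.
\end{proof}

\begin{theo}\label{T-Defect}
Let~$W$ be a self-dual enumerator of Type I--IV with minimum distance $d>c$ and defect~$\delta$.
Then its zeta polynomial has at least $\deg P-2\ell\delta$ distinct zeros on the critical circle, where
$2\ell=4,12,8,4$ for the Types I, II, III, IV.
\end{theo}

\begin{proof}
By Propositions~\ref{P-Factor}(a) and~\ref{P-Coord}, the polynomial~$F_*$ is a nonzero multiple of $\xi^ag(\xi^k)$, where
\[
    g(t)=(t+1)^m\,E(t)\,\widetilde H(t).
\]
Here~$\widetilde H$ is a nonzero real polynomial of degree at most~$\ell\delta$, and~$a$ and~$E$ are as follows.
\begin{equation}\label{e-data}
\begin{array}{c|c|cc|c|c}
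 \text{Type}&N&a&b&E(t)&\nu=\deg E\\ \hline
 \text{I}  &4m+2v+8\delta &v&v&1&0\\
 \text{II} &6m+8v+24\delta&m&m&(t^2-14t+1)^v&2v\\
 \text{III}&4m+4v+12\delta&v&m&(t-8)^v&v\\
 \text{IV} &3m+2v+6\delta &v&v&1&0
\end{array}
\end{equation}
With $L=m+\nu+\ell\delta$ and~$b$ as in the table, we have $N=a+kL+b$ in every row.
All~$\nu$ zeros of~$E$ are positive.
Hence, by both parts of Theorem~\ref{T-Count}, the polynomial $Q=F^\flat$ has at least
\[
   N-2L+2\nu=N-2m-2\ell\delta
\]
distinct zeros on the unit circle.
Now $Q=z^{-r}\rho\tP$ has $N-2m$ nonzero zeros, counted with multiplicity, and $N-2m-\deg P$ of them come from~$\rho$.
Discarding these leaves at least $\deg P-2\ell\delta$ distinct zeros of $P(z/\sqrt q)$ on the unit circle.
\end{proof}

This leads to the solution of Duursma's problem.

\begin{theo}\label{T-RH}
Every extremal self-dual enumerator of Type I, II, III, or IV satisfies the Riemann hypothesis, and all zeros of its zeta
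polynomial are simple.
\end{theo}

\begin{proof}
For $n=2$ the polynomial~$P$ has no zeros.
Let $n>2$.
If $d>c$, the statement is the case $\delta=0$ of Theorem~\ref{T-Defect}.
If $d=c$, then by Proposition~\ref{P-Factor}(b) the polynomial $P(z/\sqrt q)$ divides $1+z^{N+2}$, whose zeros are simple and
lie on the unit circle.
\end{proof}

Theorem~\ref{T-Defect} is informative even if the code is far from extremal.

\begin{cor}\label{C-Prop}
Let~$W$ be a self-dual enumerator of length~$n$ with $d>c$.
For Types~I and~II at least $n/2-2$ distinct zeros of~$P$, and thus at least half of all zeros, lie on the critical circle.
For Types~III and~IV this holds for at least $n/3-2$ distinct zeros, and thus for at least one third.
\end{cor}

\begin{proof}
We have $\deg P=n+2-2d$ and $\delta\leq n/(cr)+1-d/c$.
For the four types, $\deg P-2\ell\delta$ is therefore at least
\[
   n/2-2,\qquad n/2+d-10,\qquad n/3+2d/3-6,\qquad n/3-2 .
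\]
The claims follow from $d\geq2c$, which also gives $\deg P\leq n-6$.
\end{proof}

Theorem~\ref{T-Defect} says nothing about non-extremal enumerators with $d=c$, and we do not claim that the
constants~$2\ell$ are optimal.

\section{Formal Weight Enumerators}\label{SS-Formal}

In this section we treat the sign $\veps=-1$.
For Type~II these are the formal weight enumerators of Ozeki~\cite{Oz97}, whose zeta polynomials were introduced by
Chinen~\cite{Ch05}.
The additional factor~$\Theta_*$ has negative zeros in~$t$ for Types~II and~III, so Theorem~\ref{T-Count}(b) no longer
supplies enough zeros of~$R$.
We will find the missing ones outside the interval $[\lambda_0,\lambda_L]$ by using the MacWilliams transformation once more.

\begin{theo}\label{T-Formal}
Every extremal formal enumerator of Type I, II, III, or IV satisfies the Riemann hypothesis, and all zeros of its zeta
polynomial are simple.
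\end{theo}

\begin{proof}
If $d=c$, then $P(z/\sqrt q)$ divides $1-z^{N+2}$ by Proposition~\ref{P-Factor}(b), and we are done.
Let $d>c$.
After scaling we have $F=\Theta\Psi^v\Phi^m$, and~$F^\flat$ is a nonzero multiple of~$Q$.
Theorem~\ref{T-Count} applies with $a,b,E$ as in~\eqref{e-data}, with
$g=\pm(t+1)^mE(t)\Theta_*(t)$, and with $L=\deg g$.
Here~$\Theta_*$ is the monic polynomial listed in Proposition~\ref{P-Coord}.
It suffices to find $L-m$ distinct zeros of~$R$ in $(-1,N+1)$, for then all $N-2m$ nonzero zeros of~$Q$ are distinct and lie
on the unit circle.

For Types~I and~IV, Theorem~\ref{T-Count}(b) provides them.
For Type~II it provides all but two, and for Type~III all but one, and these lie in $(\lambda_0,\lambda_L)$.
Outside $[\lambda_0,\lambda_L]$ the polynomial~$R$ has the same zeros as
\[
    \Lambda(\lambda)=\sum_{j=0}^L\frac{(-1)^jg_j}{\lambda_j-\lambda}.
\]

Let $f(s)$ be the value of~$F$ at $(x,y)=(1,s)$.
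We first show that for Types~II and~III
\begin{equation}\label{e-neg}
    \int_0^1f(s)\,ds<0 .
\end{equation}
The polynomial $\Theta(1,s)$ has exactly one zero in $(0,1)$, and this is the point $s_0=1/(1+\sqrt q)$, where $U=V$.
Hence $f>0$ on $(0,s_0)$.
The map $s\mapsto s'=(1-s)/(1+(q-1)s)$ takes $(0,s_0)$ onto $(s_0,1)$.
With $u=(1+(q-1)s)/\sqrt q$ we have $\sigma(1,s)=(u,us')$ and $|ds'/ds|=u^{-2}$.
From $F\circ\sigma=-F$ we get $f(s')=-u^{-N}f(s)$, and thus
\[
   \int_0^1f(s)\,ds=\int_0^{s_0}f(s)\big(1-u^{-N-2}\big)\,ds .
\]
Since $0<u<1$ on $(0,s_0)$, this proves~\eqref{e-neg}.

For Type~II take $g(t)=(1+t)^m(1-14t+t^2)^v(1-t)(1+34t+t^2)$.
Then
\[
    f(s)=s^mg(-s^4)=\sum_j(-1)^jg_js^{\lambda_j},
\]
so that $\Lambda(-1)=\int_0^1f(s)\,ds<0$.
On the other hand, $\Lambda(\lambda)\rightarrow+\infty$ as~$\lambda$ increases to~$\lambda_0$, because $g_0=1$.
Hence~$\Lambda$ has a zero in $(-1,\lambda_0)$.
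Furthermore, $s^Nf(1/s)=\pm f(s)$ and $\lambda_{L-j}=N-\lambda_j$, and therefore $\Lambda(N-\lambda)=\mp\Lambda(\lambda)$.
This gives a second zero in $(\lambda_L,N+1)$.

For Type~III take $g(t)=(t+1)^m(t-8)^v(t^2+20t-8)$.
Then
\[
    f(s)=s^m(-s^3)^Lg(-s^{-3})=(-1)^L\sum_j(-1)^jg_js^{N-\lambda_j},
\]
so that $(-1)^L\Lambda(N+1)=-\int_0^1f(s)\,ds>0$.
Since $g_L=1$, we have $(-1)^L\Lambda(\lambda)\rightarrow-\infty$ as~$\lambda$ decreases to~$\lambda_L$.
Hence~$\Lambda$ has a zero in $(\lambda_L,N+1)$, as required.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{P-Laguerre}}\label{S-App}

Let $p_1<\ldots<p_w$ be the points at which~$\varphi$ changes sign.
Suppose that~$M$ has more than~$w$ zeros in~$I$, counted with multiplicity.
Then there are distinct $s_j\in I$ and integers $e_j\geq1$ with $\sum_je_j=w+1$ such that~$M$ vanishes to order at
least~$e_j$ at~$s_j$.
Since the integral converges absolutely on an open interval, we may differentiate under the integral sign.
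Thus
\begin{equation}\label{e-orth}
    \int_0^\infty\varphi(p)\,\psi(p)\,dp=0
\end{equation}
for all~$\psi$ in the real span of the $w+1$ functions $p^{s_j}(\log p)^l$, where $0\leq l<e_j$.

A nontrivial linear combination of these functions has at most~$w$ positive zeros, counted with multiplicity.
This follows by induction on~$w$: divide by~$p^{s_1}$, differentiate with respect to $\log p$, and apply Rolle's theorem.
By linear algebra there is a nontrivial combination~$\psi$ that vanishes at $p_1,\ldots,p_w$.
These zeros must then be simple, and~$\psi$ has no others.
Consequently, $\varphi\psi$ does not change sign and has only finitely many zeros.
This contradicts~\eqref{e-orth}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ch05}
K.~Chinen.
Zeta functions for formal weight enumerators and the extremal property.
{\em Proc. Japan Acad. Ser. A Math. Sci.}, 81:168--173, 2005.

\bibitem{Ch19}
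K.~Chinen.
Divisible formal weight enumerators and extremal polynomials not satisfying the Riemann hypothesis.
{\em Discrete Math.}, 342:111601, 2019.

\bibitem{Du99}
I.~Duursma.
Weight distributions of geometric Goppa codes.
{\em Trans. Amer. Math. Soc.}, 351:3609--3639, 1999.

\bibitem{Du01a}
I.~Duursma.
From weight enumerators to zeta functions.
{\em Discrete Appl. Math.}, 111:55--73, 2001.

\bibitem{Du01b}
I.~Duursma.
A Riemann hypothesis analogue for self-dual codes.
In {\em Codes and Association Schemes}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci.~56, pages 115--124.
Amer. Math. Soc., 2001.

\bibitem{Du03}
I.~Duursma.
Extremal weight enumerators and ultraspherical polynomials.
{\em Discrete Math.}, 268:103--127, 2003.

\bibitem{Gle70}
A.~M. Gleason.
Weight polynomials of self-dual codes and the MacWilliams identities.
In {\em Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, Vol.~3, pages 211--215.
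Gauthier-Villars, 1971.

\bibitem{GL15}
H.~Gluesing-Luerssen.
Fourier-reflexive partitions and MacWilliams identities for additive codes.
{\em Des. Codes Cryptogr.}, 75:543--563, 2015.

\bibitem{HT07}
T.~Harada and M.~Tagami.
A Riemann hypothesis analogue for invariant rings.
{\em Discrete Math.}, 307:2552--2568, 2007.

\bibitem{JK11}
D.~Joyner and J.-L. Kim.
{\em Selected Unsolved Problems in Coding Theory}.
Birkh\"auser, 2011.

\bibitem{MS73}
C.~L. Mallows and N.~J.~A. Sloane.
An upper bound for self-dual codes.
{\em Information and Control}, 22:188--200, 1973.

\bibitem{Ni08}
S.~Nishimura.
On a Riemann hypothesis analogue for selfdual weight enumerators of genus less than~3.
{\em Discrete Appl. Math.}, 156, 2008.

\bibitem{Ok08}
T.~Okuda.
On zeta polynomials and differential operators on invariant rings (in Japanese).
{\em RIMS K\^oky\^uroku}, 1593, 2008.

\bibitem{Oz97}
M.~Ozeki.
On the notion of Jacobi polynomials for codes.
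{\em Math. Proc. Cambridge Philos. Soc.}, 121:15--30, 1997.

\bibitem{PS76}
G.~P\'olya and G.~Szeg\H{o}.
{\em Problems and Theorems in Analysis~II}.
Springer, 1976.

\bibitem{RS98}
E.~M. Rains and N.~J.~A. Sloane.
Self-dual codes.
In {\em Handbook of Coding Theory}, pages 177--294. Elsevier, 1998.

\bibitem{Zh99}
S.~Zhang.
On the nonexistence of extremal self-dual codes.
{\em Discrete Appl. Math.}, 91:277--286, 1999.

\end{thebibliography}

\end{document}
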